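\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, mathtools, bm}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\mI}{I}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defeq}{\coloneqq}
\let\epsilon\varepsilon
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRnn}{\mathbb{R}_{\ge0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
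\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{{\bm{\lambda}}}

\begin{document}

\title{Clique minimization is decided on single edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a spin system on a graph \(G\) in which each edge \(uv\) has its own nonnegative interaction matrix \(M_{uv}\). Attach an antiferromagnetic matrix \(H_v\) to each vertex \(v\), and let \(Z_m(H_v;\cdot)\) be its partition function on \(K_m\). We prove that
\[
    Z_G(M;\bl)\ge\prod_{v\in V(G)} Z_{d_v+1}(H_v;\bl^{(v)})^{\frac1{d_v+1}}
\]
for all fugacities, provided that this inequality holds for every edge taken alone. When all the matrices coincide, this is the theorem of Lee and Seo that antiferromagnetic models are clique-minimizing. The general case also covers Ising spin glasses, weighted correspondence colorings, and models with several positive eigenvalues. For bounded degrees and nondegenerate models, we improve the bound by a factor exponential in the number of vertices outside complete components, and we determine the extremizers for nonsingular models. This answers the stability and equality questions of Lee and Seo. Finally, we disprove the conjecture of Sah, Sawhney, Stoner, and Zhao that antiferromagnetic models are biclique-maximizing.
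\end{abstract}

\section{Introduction}

Among graphs with prescribed degrees, disjoint unions of complete graphs tend to have the fewest configurations in which neighbors repel each other. For regular graphs, this was shown by Cutler and Radcliffe \cite{CR14} for independent sets and by Csikv\'ari for proper colorings; see \cite[Theorem~8.3]{Zha17}. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ19} treated independent sets for every degree sequence, and Lee and Seo \cite{LS26a} allowed the fugacity to depend on the vertex. In a second paper \cite{LS26b}, Lee and Seo found a theorem containing all these results.

To state it, let \(G\) be a finite simple graph with degrees \(d_v\). A \emph{model} on a finite nonempty set \(I\) is a symmetric matrix \(H\in\RRnn^{I\times I}\). It is \emph{antiferromagnetic} if at most one of its eigenvalues, counted with multiplicity, is positive. For a fugacity vector \(\bl\in\RRnn^I\), put
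\[
    Z_m(H;\bl)\defeq\sum_{\omega\in I^m}\ \prod_{i<j}H(\omega_i,\omega_j)\prod_{i}\lambda_{\omega_i}.
\]
By \cite[Theorem~1.2]{LS26b}, every antiferromagnetic model satisfies
\begin{equation}\label{eq:LS}
    \sum_{\sigma\in I^{V(G)}}\ \prod_{uv\in E(G)}H(\sigma_u,\sigma_v)\prod_{v\in V(G)}\lambda^{(v)}_{\sigma_v}
    \ge\prod_{v\in V(G)}Z_{d_v+1}(H;\bl^{(v)})^{1/(d_v+1)}
\end{equation}
for all \(\bl^{(v)}\in\RRnn^I\). When every \(\bl^{(v)}\) is the all-ones vector \(\bone\), the left-hand side is the homomorphism count \(\hom(G,H)\), and a model satisfying that case for all \(G\) is called \emph{clique-minimizing}.

In \eqref{eq:LS}, a single antiferromagnetic matrix sits on every edge. Many natural systems are not of this kind, which suggests the following question:
\begin{center}
    \emph{When do cliques bound from below a system whose interactions vary from edge to edge?}
\end{center}
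We show that it is enough to inspect one edge at a time. A \emph{spin system} \(M\) on \(G\) consists of a finite nonempty set \(I_v\) for each vertex and a matrix \(M_{uv}=M_{vu}^\top\in\RRnn^{I_u\times I_v}\) for each edge. These matrices need not be square, symmetric, or antiferromagnetic. For \(\bl=(\bl^{(v)}:v\in V(G))\) with \(\bl^{(v)}\in\RRnn^{I_v}\), let
\[
    Z_G(M;\bl)\defeq\sum_{\sigma\in\prod_v I_v}\ \prod_{uv\in E(G)}M_{uv}(\sigma_u,\sigma_v)\prod_{v\in V(G)}\lambda^{(v)}_{\sigma_v}.
\]
Given models \(A\) on \(I\) and \(B\) on \(J\), we say that a matrix \(M\in\RRnn^{I\times J}\) \emph{dominates} \((A,B)\) if
\begin{equation}\label{eq:dom}
    (\bx^\top M\by)^2\ge(\bx^\top A\bx)(\by^\top B\by)
    \qquad\text{for all }\bx\in\RRnn^I,\ \by\in\RRnn^J .
\end{equation}

\begin{theorem}\label{thm:main}
Let \(M\) be a spin system on a graph \(G\), and for each vertex \(v\) let \(H_v\) be an antiferromagnetic model on \(I_v\). Suppose that \(M_{uv}\) dominates \((H_u,H_v)\) for every edge \(uv\). Then, for all fugacities \(\bl\),
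\begin{equation}\label{eq:main}
    Z_G(M;\bl)\ge\prod_{v\in V(G)}Z_{d_v+1}(H_v;\bl^{(v)})^{1/(d_v+1)}.
\end{equation}
\end{theorem}

Condition \eqref{eq:dom} is precisely \eqref{eq:main} for \(G=K_2\), so no weaker condition on individual edges would do. An antiferromagnetic model \(H\) dominates \((H,H)\), so \eqref{eq:LS} is the case \(M_{uv}=H_v=H\). Here are three further cases.

\begin{corollary}\label{cor:examples}
Let \(G\) be any graph.
\begin{enumerate}
\item For \(\beta\ge0\), signs \(\eta_{uv}\in\{\pm1\}\), and fields \(h_v\in\RR\),
\[
    \sum_{s\in\{\pm1\}^{V(G)}}e^{\beta\sum_{uv}\eta_{uv}s_us_v+\sum_vh_vs_v}
    \ge\prod_{v\in V(G)}\biggl(\,\sum_{s\in\{\pm1\}^{d_v+1}}e^{-\beta\sum_{i<j}s_is_j+h_v\sum_is_i}\biggr)^{\!1/(d_v+1)}.
\]
\item Let \(0\le t\le1\) and \(M_{uv}=\bone\bone^\top-t\,\Pi_{uv}\), where the \(\Pi_{uv}\) are arbitrary partial permutation matrices. Then \eqref{eq:main} holds with the Potts models \(H_v=\bone\bone^\top-t\,\mathrm{Id}\).
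\item Let \(H\) be any model, let \(\rho\) be its largest eigenvalue, and let \(\br\) be a corresponding nonnegative unit eigenvector. If \(H^-\defeq2\rho\,\br\br^\top-(H^2)^{1/2}\) has nonnegative entries, then
\[
    \hom(G,H)\ge\prod_{v\in V(G)}\hom(K_{d_v+1},H^-)^{1/(d_v+1)}.
\]
\end{enumerate}
\end{corollary}

By (1), the all-negative \(K_{d+1}\) minimizes the normalized Ising partition function among all signed \(d\)-regular graphs, at every temperature and every uniform field. The case \(t=1\) of (2) counts correspondence colorings with arbitrary color weights. In (3), \(H^-\) arises from \(H\) by changing the sign of every positive eigenvalue except the top one. Thus \(H^-=H\) if \(H\) is antiferromagnetic, and (3) applies to every model sufficiently close to an entrywise-positive antiferromagnetic one.

\subsection{A stability strengthening}

Lee and Seo \cite[Section~6]{LS26b} asked whether disjoint unions of cliques are the only extremizers of \eqref{eq:LS} under suitable nondegeneracy assumptions, and whether graphs that nearly attain equality must be close to such unions. We answer both questions by adding a remainder term to \eqref{eq:main}.

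Suppose that \(m\ge2\) and \(Z_m(H;\bl)>0\). Choose \(X\in I^m\) with probability proportional to its term in \(Z_m(H;\bl)\), and let \(P(\sigma,\tau)\defeq\Pr(X_2=\tau\mid X_1=\sigma)\) on the support of \(X_1\). Define
\[
    \gamma_m(H;\bl)\defeq1-\tr P^3 .
\]
For antiferromagnetic \(H\), this number is nonnegative, and it is positive exactly when the restriction of \(H\) to \(\supp\bl\) has rank at least two (Lemmas~\ref{lem:negcor} and~\ref{lem:nondeg}). Write \(\nu(G)\) for the number of vertices of \(G\) whose component is not a complete graph.

\begin{theorem}\label{thm:stability}
In the setting of Theorem~\ref{thm:main}, suppose that the right-hand side of \eqref{eq:main} is positive and that \(G\) has maximum degree \(\Delta\ge2\). Let \(\gamma\defeq\min\{\gamma_{d_v+1}(H_v;\bl^{(v)}):d_v\ge2\}\). Then
\[
    Z_G(M;\bl)\ge\exp\biggl(\frac{\gamma\,\nu(G)}{(\Delta+1)^{\Delta+5}}\biggr)\prod_{v\in V(G)}Z_{d_v+1}(H_v;\bl^{(v)})^{1/(d_v+1)}.
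\]
If \(G\) is regular, the exponent may be replaced by \(\gamma\,b(G)/(\Delta+1)^4\), where \(b(G)\) is the number of induced three-vertex paths in \(G\).
\end{theorem}

In particular, for every antiferromagnetic model \(H\) of rank at least two and every \(\Delta\), there is \(c=c(H,\Delta)>0\) such that all graphs of maximum degree at most \(\Delta\) satisfy
\begin{equation}\label{eq:homstab}
    \hom(G,H)\ge e^{c\,\nu(G)}\prod_{v\in V(G)}\hom(K_{d_v+1},H)^{1/(d_v+1)}.
\end{equation}
This is best possible apart from the value of \(c\). When the product is positive, the ratio of \(\hom(G,H)\) to it is at most exponential in \(\nu(G)\). For models of rank one, this ratio is always \(1\). The constant must also depend on \(\Delta\): for \(H=\begin{psmallmatrix}1&1/2\\1/2&0\end{psmallmatrix}\) and \(\Delta\)-regular \(G\), we have \(\hom(G,H)\le(1+2^{-\Delta})^{|V(G)|}\) while the product is at least \(1\), so \(c\le2^{-\Delta}\).

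The next theorem describes the cases of equality. They were previously determined for the hard-core model in \cite[Theorem~1.1]{LS26a}.

\begin{theorem}\label{thm:equality}
Let \(H\) be an antiferromagnetic model of rank at least two, let all fugacities be positive, and suppose that the right-hand side of \eqref{eq:LS} is positive. If equality holds in \eqref{eq:LS}, then \(G\) is a disjoint union of cliques. If \(H\) is nonsingular, then equality holds if and only if \(G\) is a disjoint union of cliques and the fugacity vectors within each component are proportional.
\end{theorem}

\subsection{Related graph homomorphism inequalities}

For upper bounds, the role of cliques is played by complete bipartite graphs. A model \(H\) is \emph{biclique-maximizing} if
\begin{equation}\label{eq:biclique}
    \hom(G,H)\le\prod_{uv\in E(G)}\hom(K_{d_u,d_v},H)^{1/(d_ud_v)}
\end{equation}
for all \(G\) without isolated vertices. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ20} proved \eqref{eq:biclique} for triangle-free \(G\), even with a different matrix on each edge. Theorem~\ref{thm:main} is a lower bound of the same edge-inhomogeneous type. They also proved \eqref{eq:biclique} for semiproper colorings and antiferromagnetic two-spin models on all graphs, and conjectured that all antiferromagnetic models are biclique-maximizing \cite[Conjecture~1.16]{SSSZ20}. Further cases were established in \cite{LOS25}, and in \cite{LS26b} the conjecture is presented as the expected counterpart of \eqref{eq:LS}. It is false, because on an irregular graph a single antiferromagnetic model can imitate a system with ferromagnetic edges.

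\begin{theorem}\label{thm:counter}
Let \(G\) be obtained from a triangle by attaching one leaf to one of its vertices and two leaves to another. There is an entrywise-positive antiferromagnetic model \(H\) for which \eqref{eq:biclique} fails.
\end{theorem}

\subsection{Methodology}

The proof in \cite{LS26b} rests on the fact, from \cite{LOS25}, that \(Z_m(H;\cdot)\) is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH20}. That proof can be adapted when each block matrix \(\begin{psmallmatrix}H_u&M_{uv}\\M_{vu}&H_v\end{psmallmatrix}\) is antiferromagnetic, as happens in Corollary~\ref{cor:examples}. Domination does not imply this, and in general it supplies no Lorentzian polynomial.

Our replacement is a Minkowski-type inequality for cliques with two kinds of vertices (Theorem~\ref{thm:mixed}), which needs no spectral assumption. We prove it by minimizing a ratio and applying the induction hypothesis to the first-order conditions. This resembles the Bochner method for the Alexandrov--Fenchel inequality \cite{SvH19} and Oppenheim's trickling-down argument \cite{Opp18}, but it takes place entirely in the nonnegative orthant.

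We also use the entropy inequality of \cite[Lemma~3.7]{LS26b}, which is related to the entropy contraction results of \cite{CGM21,AJKPV22}; see \cite{Erc26} for quantitative and matrix versions of the latter. We give a short proof of it for clique partition functions by comparing a three-point law with its Kirkwood superposition approximation \cite{Kir35}. This comparison produces the remainder \(\gamma_m\).

\subsection{Proof strategy}

As in \cite{SSSZ19,SSSZ20,LS26a,LS26b}, we delete a vertex \(w\) of locally maximal degree, condition on its spin, and use induction. Each neighbor \(v\) then contributes a vector indexed by the spins of \(w\). Theorem~\ref{thm:mixed} compares this vector with the clique partition function of \(H_w\) of order \(d_v+1\). The entropy inequality lets us pass from order \(d_v+1\) to order \(d_w+1\), with a gain whenever \(d_v<d_w\). To obtain stability, we begin the induction at a random independent set, where the fugacities have not yet been altered.

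\paragraph{Organization.}
Section~\ref{sec:prelim} contains elementary facts and derives Corollary~\ref{cor:examples} from Theorem~\ref{thm:main}. Sections~\ref{sec:mixed} and~\ref{sec:entropy} establish the two tools just described. Theorems~\ref{thm:main}, \ref{thm:stability}, and~\ref{thm:equality} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:conclusion} records what remains open.

\section{Preliminaries}\label{sec:prelim}

We write \(\bx\odot\by\) for the coordinatewise product, \(\be_\sigma\) for a standard basis vector, and \(M[\sigma]\) for the row of a matrix \(M\) indexed by \(\sigma\). Put \(\Phi_m\defeq Z_m^{1/m}\). Fixing the spin of one vertex of \(K_{m+1}\) gives
\begin{equation}\label{eq:rec}
    Z_{m+1}(H;\bx)=\sum_\sigma x_\sigma Z_m(H;H[\sigma]\odot\bx),
    \qquad
    \partial_\sigma Z_{m+1}(H;\bx)=(m+1)Z_m(H;H[\sigma]\odot\bx).
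\end{equation}

Shannon entropy is denoted by \(\Ent\) and mutual information by \(\mI\), both with natural logarithms. If \(F\ge0\) is a function on a finite set and \(Y\) is a random element with \(F(Y)>0\) almost surely, then Jensen's inequality gives the \emph{Gibbs inequality}
\begin{equation}\label{eq:gibbs}
    \log\sum_\omega F(\omega)\ge\Ex\log F(Y)+\Ent(Y).
\end{equation}
Equality holds if and only if the law of \(Y\) is proportional to \(F\).

The next two lemmas are forms of the classical reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:rcs}
An antiferromagnetic model \(H\) dominates \((H,H)\). If \(H\) is also nonsingular and \(\bx,\by\) are real vectors with \(\bx^\top H\bx>0\) and \(\bx^\top H\by=\by^\top H\by=0\), then \(\by=0\).
\end{lemma}
\begin{proof}
We may assume that \(\bx^\top H\bx>0\). The form \(H\) is not positive definite on any plane, so it is negative semidefinite on \(U\defeq\{\bz:\bx^\top H\bz=0\}\). Evaluating it at \(\by-(\bx^\top H\by/\bx^\top H\bx)\bx\in U\) gives \eqref{eq:dom}. In the second assertion, \(\by\) is a null vector of a semidefinite form on \(U\), so it is \(H\)-orthogonal to all of \(U\). It is also \(H\)-orthogonal to \(\bx\), whence \(H\by=0\).
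\end{proof}

\begin{lemma}\label{lem:aczel}
Let \(A=\ba\ba^\top-K\), \(B=\bb\bb^\top-L\), and \(M=\ba\bb^\top+R\) have nonnegative entries, where \(\ba,\bb\ge0\) and \(K,L\) are positive semidefinite. Suppose that \((\bx^\top R\by)^2\le(\bx^\top K\bx)(\by^\top L\by)\) for all \(\bx,\by\). Then \(A\) and \(B\) are antiferromagnetic, and \(M\) dominates \((A,B)\).
\end{lemma}
\begin{proof}
The forms \(A\) and \(B\) are nonpositive on a hyperplane, which gives the first assertion. For \(\bx,\by\ge0\), put \(\alpha=\ba\cdot\bx\), \(\beta=\bb\cdot\by\), \(k=(\bx^\top K\bx)^{1/2}\), and \(\ell=(\by^\top L\by)^{1/2}\). Since \(A\) and \(B\) have nonnegative entries, \(\alpha\ge k\) and \(\beta\ge\ell\). Hence \(\bx^\top M\by\ge\alpha\beta-k\ell\ge0\), and \((\alpha\beta-k\ell)^2\ge(\alpha^2-k^2)(\beta^2-\ell^2)\).
\end{proof}

Corollary~\ref{cor:examples} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:aczel}. For (1), use \(e^{\pm\beta ss'}=\cosh\beta\pm ss'\sinh\beta\). For (2), take \(\ba=\bone\), \(\bb=\bone\), and \(K=t\,\mathrm{Id}\), \(L=t\,\mathrm{Id}\). For (3), take \(\ba=\bb=\rho^{1/2}\br\), \(R=H-\rho\,\br\br^\top\), and \(K=L=(R^2)^{1/2}\).

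\section{A mixed inequality for clique partition functions}\label{sec:mixed}

The following theorem lifts domination from an edge to a clique. The models in it are arbitrary.

\begin{theorem}\label{thm:mixed}
Let \(A\) and \(B\) be models on \(I\) and \(J\), and suppose that \(M\) dominates \((A,B)\). For all \(d\ge1\), \(\bx\in\RRnn^I\), and \(\by\in\RRnn^J\),
\begin{equation}\label{eq:mixed}
    C_d(\bx,\by)\defeq\sum_{\sigma\in I}x_\sigma Z_d(B;M[\sigma]\odot\by)\ \ge\ \Phi_{d+1}(A;\bx)\,\Phi_{d+1}(B;\by)^d .
\end{equation}
\end{theorem}
\begin{proof}
We first reduce to entrywise-positive matrices. Fix \(\epsilon>0\). By homogeneity, it suffices to test \eqref{eq:dom} on probability vectors, where all three forms are bounded. Hence \(M+\epsilon\bone\bone^\top\) dominates \((A+\eta\bone\bone^\top,B+\eta\bone\bone^\top)\) for all sufficiently small \(\eta>0\). Both sides of \eqref{eq:mixed} are continuous in the matrices, so we may let \(\eta\to0\) and then \(\epsilon\to0\).

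Now let \(A,B,M\) be entrywise positive. We use induction on \(d\), the case \(d=1\) being \eqref{eq:dom}. For \(d\ge2\), let
\[
    C_d^*(\bx,\by)\defeq\sum_{\tau\in J}y_\tau Z_d(A;M^\top[\tau]\odot\bx)
\]
be the corresponding quantity for the triple \((B,M^\top,A)\), and set
\[
    R\defeq\min\frac{C_d(\bx,\by)}{\Phi_{d+1}(A;\bx)\,\Phi_{d+1}(B;\by)^d},
    \qquad
    R^*\defeq\min\frac{C_d^*(\bx,\by)}{\Phi_{d+1}(A;\bx)^d\,\Phi_{d+1}(B;\by)},
\]
where \(\bx\) and \(\by\) range over nonzero nonnegative vectors. Both ratios are positive, continuous, and invariant under scaling either vector. So the minima are attained and are positive.

Choose \((\bx,\by)\) attaining \(R\), scaled so that \(Z_{d+1}(A;\bx)=Z_{d+1}(B;\by)=1\). If \(y_\tau>0\), then the derivative of the first ratio in \(y_\tau\) vanishes. By \eqref{eq:rec}, this says that
\[
    C_{d-1}\bigl(M^\top[\tau]\odot\bx,\;B[\tau]\odot\by\bigr)=R\,Z_d(B;B[\tau]\odot\by).
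\]
By the induction hypothesis, the left-hand side is at least \(\Phi_d(A;M^\top[\tau]\odot\bx)\,\Phi_d(B;B[\tau]\odot\by)^{d-1}\). Dividing by the second factor and taking \(d\)-th powers gives
\[
    Z_d(A;M^\top[\tau]\odot\bx)\le R^d\,Z_d(B;B[\tau]\odot\by).
\]
Multiply by \(y_\tau\) and sum over \(\tau\). By \eqref{eq:rec}, we obtain \(R^*\le C_d^*(\bx,\by)\le R^d\). The same argument for \((B,M^\top,A)\) gives \(R\le(R^*)^d\). Thus \(0<R\le R^{d^2}\), and so \(R\ge1\).
\end{proof}

Let \(H\) be antiferromagnetic and let \(m\ge2\). By Lemma~\ref{lem:rcs}, we may take \(A=B=M=H\). Using \eqref{eq:rec}, we recover the tangent-plane inequality that also follows from \cite{LOS25}: if \(Z_m(H;\by)>0\), then
\begin{equation}\label{eq:tangent}
    \Phi_m(H;\bx)\le\nabla\Phi_m(H;\by)\cdot\bx\quad\text{for all }\bx\ge0,\text{ with equality at }\bx=\by.
\end{equation}

\section{Entropy inequalities for clique laws}\label{sec:entropy}

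Throughout this section, \(H\) is antiferromagnetic, \(m\ge2\), and \(Z_m(H;\bl)>0\). The \emph{clique law} of order \(m\) with fugacity \(\bl\) is the law of the random vector \(X=(X_1,\dots,X_m)\) used to define \(\gamma_m(H;\bl)\). It is exchangeable. Conditioning on \(\ell\) coordinates taking the values \(\omega_1,\dots,\omega_\ell\) leaves the clique law of order \(m-\ell\) with fugacity \(\bl\odot H[\omega_1]\odot\dots\odot H[\omega_\ell]\).

Let \(p\) be the law of \(X_1\) and \(\pi\) the law of \((X_1,X_2)\). The matrix \(P(\sigma,\tau)=\pi(\sigma,\tau)/p(\sigma)\) is self-adjoint on \(L^2(p)\) and fixes the constants.

\subsection{Monotonicity of the total correlation}

\begin{lemma}\label{lem:negcor}
Every \(f\colon I\to\RR\) satisfies \(\Ex f(X_1)f(X_2)\le(\Ex f(X_1))^2\). Consequently, the eigenvalues \(-\theta_i\) of \(P\) on functions of mean zero are nonpositive, and \(\gamma_m(H;\bl)=\sum_i\theta_i^3\ge0\).
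\end{lemma}
\begin{proof}
For small \(|t|\), apply \eqref{eq:tangent} with \(\by=\bl\) and \(\bx=\bl\odot(\bone+tf)\). After taking \(m\)-th powers and dividing by \(Z_m(H;\bl)\), it reads
\[
    \Ex\prod_{i=1}^m\bigl(1+tf(X_i)\bigr)\le\bigl(1+t\Ex f(X_1)\bigr)^m .
\]
The two sides agree to first order in \(t\), and comparing the coefficients of \(t^2\) gives the claim.
\end{proof}

\begin{lemma}\label{lem:kirkwood}
If \(m\ge3\), then \(\mI(X_1;X_2\mid X_3)-\mI(X_1;X_2)\ge\gamma_m(H;\bl)\).
\end{lemma}
\begin{proof}
Let \(\mu\) be the law of \((X_1,X_2,X_3)\). Expanding the two mutual informations shows that the left-hand side equals
\[
    \Ex\log\frac{\mu(X_1,X_2,X_3)\,p(X_1)p(X_2)p(X_3)}{\pi(X_1,X_2)\pi(X_2,X_3)\pi(X_3,X_1)}
    =-\Ex\log\frac{P(X_1,X_2)P(X_2,X_3)P(X_3,X_1)}{\mu(X_1,X_2,X_3)}.
\]
The last fraction has expectation at most \(\tr P^3\). Now use \(-\log y\ge1-y\).
\end{proof}

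For \(2\le k\le m\), define the total correlation per pair by
\[
    t_k\defeq\binom k2^{-1}\bigl(k\Ent(X_1)-\Ent(X_1,\dots,X_k)\bigr).
\]
The inequality \(t_{m-1}\le t_m\) is a restatement of \cite[Lemma~3.7]{LS26b} for clique laws. We need the following refinement.

\begin{proposition}\label{prop:mono}
For \(2\le k\le m\), we have \(t_m-t_k\ge2\gamma_m(H;\bl)\bigl(\frac1k-\frac1m\bigr)\).
\end{proposition}
\begin{proof}
We may assume that \(m\ge3\). For \(0\le\ell\le m-2\), let \(\delta_\ell\) be the mutual information between two coordinates of \(X\) conditioned on \(\ell\) other coordinates. Lemma~\ref{lem:kirkwood} gives \(\delta_1-\delta_0\ge\gamma_m(H;\bl)\). Applying Lemmas~\ref{lem:negcor} and~\ref{lem:kirkwood} to the conditional clique laws and averaging gives \(\delta_\ell\ge\delta_{\ell-1}\) for all \(1\le\ell\le m-2\).

By the chain rule and summation by parts,
\[
    \binom k2t_k=\sum_{1\le i<j\le k}\mI(X_i;X_j\mid X_1,\dots,X_{i-1})
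    =\sum_{\ell=0}^{k-2}(k-1-\ell)\delta_\ell
    =\binom k2\delta_0+\sum_{\ell=1}^{k-2}\binom{k-\ell}2(\delta_\ell-\delta_{\ell-1}).
\]
Thus \(t_k=\delta_0+\sum_{\ell=1}^{m-2}a_{k,\ell}(\delta_\ell-\delta_{\ell-1})\), where \(a_{k,\ell}=(1-\frac\ell k)(1-\frac\ell{k-1})\) for \(\ell\le k-2\) and \(a_{k,\ell}=0\) otherwise. Each \(a_{k,\ell}\) is nondecreasing in \(k\), and \(a_{k,1}=1-2/k\). Keeping only the term \(\ell=1\) in \(t_m-t_k\) proves the claim.
\end{proof}

\subsection{Nondegeneracy}

\begin{lemma}\label{lem:nondeg}
Let \(H'\) be the restriction of \(H\) to \(\supp\bl\).
\begin{enumerate}
\item We have \(p(\sigma)>0\) if and only if \(\sigma\) indexes a nonzero row of \(H'\).
\item We have \(\gamma_m(H;\bl)>0\) if and only if \(H'\) has rank at least two.
\item If \(H\) is nonsingular and \(\Ex f(X_1)=\Ex f(X_1)f(X_2)=0\), then \(f(X_1)=0\) almost surely.
\end{enumerate}
\end{lemma}
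\begin{proof}
(1) The condition is necessary since \(m\ge2\). Conversely, let \(\sigma,\tau\in\supp\bl\) satisfy \(H(\sigma,\tau)>0\), and let \(\omega\in I^m\) have positive probability. Suppose that \(H(\sigma,\omega_i)=H(\sigma,\omega_j)=0\) for some \(i\ne j\). Then \(\bx=\be_{\omega_i}+\be_{\omega_j}\) has \(\bx^\top H\bx>0\), and Lemma~\ref{lem:rcs} with \(\by=\be_\sigma+\epsilon\be_\tau\) gives
\[
    \epsilon^2(\bx^\top H\be_\tau)^2\ge2\epsilon H(\sigma,\tau)\,\bx^\top H\bx .
\]
This fails for small \(\epsilon>0\). So \(H(\sigma,\omega_i)=0\) for at most one \(i\), and replacing a suitable coordinate of \(\omega\) by \(\sigma\) gives a configuration of positive probability.

(2) If \(H'\) has rank one, then the clique law is a product law and \(\gamma_m(H;\bl)=0\). Conversely, if \(\gamma_m(H;\bl)=0\), then \(\pi=p\otimes p\) by Lemma~\ref{lem:negcor}. The product law \(p^{\otimes m}\) then has the same one- and two-point marginals as \(X\), and at least as much entropy. By the equality case of \eqref{eq:gibbs}, it is the clique law. Fixing all but two coordinates shows that \(H\) has rank one on \(\supp p\). By (1), the other rows of \(H'\) vanish.

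(3) We use induction on \(m\). For \(m=2\), apply Lemma~\ref{lem:rcs} with \(\bx=\bl\) and \(\by=\bl\odot f\). Let \(m\ge3\). Since \(P\) is negative semidefinite on functions of mean zero, the hypothesis gives \(Pf=0\), that is, \(\Ex[f(X_1)\mid X_m]=0\). Lemma~\ref{lem:negcor} for the conditional laws now gives \(\Ex[f(X_1)f(X_2)\mid X_m]\le0\). This conditional expectation has mean zero, so it vanishes almost surely. The induction hypothesis therefore applies to each conditional law.
\end{proof}

\section{Clique minimization for spin systems}\label{sec:main}

\subsection{The local inequality}

The hypothesis \eqref{eq:dual} below is membership in the dual set used in \cite{LS26a,LS26b}.

\begin{proposition}\label{prop:local}
Let \(A\) be an antiferromagnetic model on \(I\), let \(D\ge1\), and let \(\bx\in\RRnn^I\) satisfy \(Z_{D+1}(A;\bx)>0\). For \(i=1,\dots,D\), let \(1\le d_i\le D\), and let \(s_i\colon I\to\RRnn\) satisfy
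\begin{equation}\label{eq:dual}
    \sum_\sigma z_\sigma s_i(\sigma)^{d_i}\ge\Phi_{d_i+1}(A;\bz)\qquad\text{for all }\bz\in\RRnn^I .
\end{equation}
Then
\begin{equation}\label{eq:local}
    \sum_\sigma x_\sigma\prod_{i=1}^Ds_i(\sigma)\ge\Phi_{D+1}(A;\bx)\exp\biggl(\gamma_{D+1}(A;\bx)\sum_{i=1}^D\Bigl(\frac1{d_i+1}-\frac1{D+1}\Bigr)\biggr).
\end{equation}
If equality holds, then the one-point marginal \(p(\sigma)\) of the clique law of order \(D+1\) with fugacity \(\bx\) is proportional to \(x_\sigma\prod_is_i(\sigma)\).
\end{proposition}
\begin{proof}
Let \(X\) have this clique law, define \(t_k\) as in Section~\ref{sec:entropy}, and put \(u\defeq\Ex\log A(X_1,X_2)\), which is finite. The equality case of \eqref{eq:gibbs} gives
\begin{equation}\label{eq:exact}
    \log\Phi_{D+1}(A;\bx)=\frac D2(u-t_{D+1})+\Ex\log x_{X_1}+\Ent(X_1).
\end{equation}

Fix \(i\) and put \(k=d_i+1\). The function \(s_i\) is positive on \(\supp p\). Indeed, if \(p(\sigma)>0=s_i(\sigma)\), then at \(\bz=p+r\be_\sigma\) the left-hand side of \eqref{eq:dual} is independent of \(r\), while the right-hand side tends to infinity with \(r\). So we may set \(z_\sigma\defeq p(\sigma)/s_i(\sigma)^{d_i}\) on \(\supp p\) and \(z_\sigma\defeq0\) elsewhere. Then \(Z_k(A;\bz)\le1\) by \eqref{eq:dual}. Applying \eqref{eq:gibbs} with \(Y=(X_1,\dots,X_k)\) gives
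\[
    0\ge\binom k2u+k\Ex\log z_{X_1}+\Ent(X_1,\dots,X_k)
    =\binom k2\bigl(u-t_k-2\Ex\log s_i(X_1)\bigr).
\]
Hence \(\Ex\log s_i(X_1)\ge(u-t_{d_i+1})/2\). Applying \eqref{eq:gibbs} with \(Y=X_1\), and then \eqref{eq:exact}, we obtain
\begin{align*}
    \log\sum_\sigma x_\sigma\prod_is_i(\sigma)
    &\ge\Ex\log x_{X_1}+\sum_i\Ex\log s_i(X_1)+\Ent(X_1)\\
    &\ge\log\Phi_{D+1}(A;\bx)+\frac12\sum_i(t_{D+1}-t_{d_i+1}).
\end{align*}
Proposition~\ref{prop:mono} now gives \eqref{eq:local}. Equality in \eqref{eq:local} forces equality in the first line, which gives the last assertion.
\end{proof}

\subsection{Deleting a vertex}

We work in the setting of Theorem~\ref{thm:main} and write \(L_G(\bl)\) for the right-hand side of \eqref{eq:main}. Fix a vertex \(w\). For \(\sigma\in I_w\), let \(\bl^\sigma\) be the fugacities on \(G-w\) obtained by replacing \(\bl^{(v)}\) with \(M_{wv}[\sigma]\odot\bl^{(v)}\) for each \(v\in N(w)\). Then
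\begin{equation}\label{eq:delete}
    Z_G(M;\bl)=\sum_{\sigma\in I_w}\lambda^{(w)}_\sigma Z_{G-w}(M;\bl^\sigma),
\end{equation}
and the system on \(G-w\) still satisfies the hypotheses of Theorem~\ref{thm:main}. Call \(w\) a \emph{peak} if \(d_v\le d_w\) for all \(v\in N(w)\). When \(L_G(\bl)>0\), write \(\gamma_w\defeq\gamma_{d_w+1}(H_w;\bl^{(w)})\), with \(\gamma_w\defeq0\) if \(w\) is isolated.

\begin{lemma}\label{lem:step}
If \(w\) is a peak and \(L_G(\bl)>0\), then
\[
    \sum_{\sigma\in I_w}\lambda^{(w)}_\sigma L_{G-w}(\bl^\sigma)\ge L_G(\bl)\exp\biggl(\gamma_w\sum_{v\in N(w)}\Bigl(\frac1{d_v+1}-\frac1{d_w+1}\Bigr)\biggr).
\]
\end{lemma}
\begin{proof}
If \(w\) is isolated, the two sides are equal. Otherwise, for \(v\in N(w)\), put
\begin{equation}\label{eq:sv}
    s_v(\sigma)\defeq\frac{\Phi_{d_v}(H_v;M_{wv}[\sigma]\odot\bl^{(v)})}{\Phi_{d_v+1}(H_v;\bl^{(v)})}.
\end{equation}
Theorem~\ref{thm:mixed} for the triple \((H_w,M_{wv},H_v)\) says that \(s_v\) satisfies \eqref{eq:dual} with \(A=H_w\) and exponent \(d_v\). Moreover,
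\[
    \frac{L_{G-w}(\bl^\sigma)}{L_G(\bl)}=\frac{\prod_{v\in N(w)}s_v(\sigma)}{\Phi_{d_w+1}(H_w;\bl^{(w)})}.
\]
The claim is therefore Proposition~\ref{prop:local} with \(D=d_w\) and \(\bx=\bl^{(w)}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of vertices. For the graph with no vertices, both sides equal \(1\). We may assume that \(L_G(\bl)>0\). Let \(w\) have maximum degree. Apply the induction hypothesis to each term of \eqref{eq:delete}, and then apply Lemma~\ref{lem:step}, in which the exponent is nonnegative.
\end{proof}

\subsection{Stability and equality}

For an independent set \(W\) of peaks, put
\[
    r(G,W)\defeq\sum_{w\in W}\sum_{v\in N(w)}(d_w-d_v)+\sum_{v\in V(G)}\binom{|N(v)\cap W|}2 .
\]

\begin{lemma}\label{lem:W}
Suppose that \(G\) has maximum degree at most \(\Delta\) and that \(L_G(\bl)>0\). Let \(W\) be an independent set of peaks, and let \(\gamma\ge0\) satisfy \(\gamma_w\ge\gamma\) for all \(w\in W\) with \(d_w\ge2\). Then
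\[
    Z_G(M;\bl)\ge L_G(\bl)\exp\bigl(\gamma\,r(G,W)/(\Delta+1)^2\bigr).
\]
\end{lemma}
\begin{proof}
We use induction on \(|W|\). The case \(W=\emptyset\) is Theorem~\ref{thm:main}. Let \(w\in W\). In \(G-w\) with fugacities \(\bl^\sigma\), the vertices of \(W-w\) are still peaks. Their degrees and fugacities are unchanged, because \(W\) is independent. If \(v\in N(w)\) has \(j\) neighbors in \(W\), then deleting \(w\) adds \(j-1\) to the terms \(d_{w'}-d_v\) with \(w'\ne w\) in total, and subtracts \(j-1\) from \(\binom j2\). Hence
\[
    r(G,W)=r(G-w,W-w)+\sum_{v\in N(w)}(d_w-d_v).
\]
Apply the induction hypothesis to each term of \eqref{eq:delete} with \(L_{G-w}(\bl^\sigma)>0\), and then apply Lemma~\ref{lem:step}. It remains to note that \(\frac1{d_v+1}-\frac1{d_w+1}\ge(d_w-d_v)/(\Delta+1)^2\), and that both sides vanish when \(d_w=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
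Call a peak \emph{steep} if it has a neighbor of smaller degree. Let \(a\) be the number of steep peaks, and let \(b\) be the number of induced three-vertex paths whose two ends are peaks.

Order \(V(G)\) uniformly at random, and let \(W\) be the set of peaks that precede all their neighbors. This set is independent, and it contains a given peak with probability at least \(1/(\Delta+1)\). Writing \(N[u]\) for the closed neighborhood, it contains two given nonadjacent peaks \(u,u'\) with probability
\[
    \frac1{|N[u]\cup N[u']|}\Bigl(\frac1{d_u+1}+\frac1{d_{u'}+1}\Bigr)\ge\frac1{(d_u+1)(d_{u'}+1)}\ge\frac1{(\Delta+1)^2}.
\]
Thus \(\Ex r(G,W)\ge(a+b)/(\Delta+1)^2\), and Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:ab}
    Z_G(M;\bl)\ge L_G(\bl)\exp\bigl(\gamma(a+b)/(\Delta+1)^4\bigr).
\end{equation}
If \(G\) is regular, then every vertex is a peak and \(b=b(G)\), which proves the second assertion.

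For the first assertion, observe that a vertex which is not a peak lies within distance \(\Delta-1\) of a steep peak: keep moving to a neighbor of larger degree. Now let \(u\) be a peak that is not steep and whose component is not complete. All vertices of \(N[u]\) have degree \(d_u\), so there is a vertex \(u'\) at distance two from \(u\). If \(u'\) is a peak, then \(u\) is an end of a path counted by \(b\). Otherwise, \(u\) lies within distance \(\Delta+1\) of a steep peak. A ball of radius \(\Delta+1\) has at most \((\Delta+1)^{\Delta+1}\) vertices, so
\[
    \nu(G)\le a(\Delta+1)^{\Delta+1}+2b\le(a+b)(\Delta+1)^{\Delta+1}.
\]
Together with \eqref{eq:ab}, this completes the proof.
\end{proof}

Inequality \eqref{eq:homstab} follows by Lemma~\ref{lem:nondeg}(2), since only finitely many of the numbers \(\gamma_m(H;\bone)\) occur when \(\Delta\) is fixed.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
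The first assertion follows from Theorem~\ref{thm:stability} and Lemma~\ref{lem:nondeg}(2). The condition in the second assertion is sufficient by homogeneity.

Now let \(H\) be nonsingular and suppose that equality holds. Then it holds on each component, so we may assume that \(G=K_m\) with \(m=d+1\ge2\). Write \(\Phi\defeq\Phi_m(H;\cdot)\) and \(\bg_v\defeq\nabla\Phi(\bl^{(v)})\). By \eqref{eq:rec}, the clique law with fugacity \(\bl^{(v)}\) has one-point marginal proportional to \(\bl^{(v)}\odot\bg_v\), and the function in \eqref{eq:sv} satisfies \(s_v^d=\bg_v\). By Lemma~\ref{lem:nondeg}(1), each \(\bg_v\) is entrywise positive.

For every \(w\), equality must hold in the application of Proposition~\ref{prop:local} at \(w\). Hence \(\bg_w^d\) is proportional to \(\prod_{v\ne w}\bg_v\), with powers and products taken coordinatewise. So \(\bg_w^{d+1}\) is proportional to \(\prod_v\bg_v\), and all the vectors \(\bg_w\) are proportional.

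Let \(\bx=\bl^{(u)}\) and \(\by=\bl^{(v)}\), and write \(\bg_u=c\,\bg_v\). By \eqref{eq:tangent}, \(\Phi(\bx)=c\,\bg_v\cdot\bx\ge c\,\Phi(\bx)\), so \(c\le1\). By symmetry, \(c=1\). For \(t\ge0\), further applications of \eqref{eq:tangent} give
\[
    \Phi(\by)+t\Phi(\bx)\le\nabla\Phi(\by+t\bx)\cdot(\by+t\bx)=\Phi(\by+t\bx)\le\bg_v\cdot(\by+t\bx)=\Phi(\by)+t\Phi(\bx).
\]
Put \(f(\sigma)\defeq x_\sigma/y_\sigma\) and \(\kappa\defeq\Phi(\bx)/\Phi(\by)\), and let \(X\) have the clique law with fugacity \(\by\). The last display says that \(\Ex\prod_i(1+tf(X_i))=(1+t\kappa)^m\). Hence \(\Ex f(X_1)=\kappa\) and \(\Ex f(X_1)f(X_2)=\kappa^2\). Parts (3) and (1) of Lemma~\ref{lem:nondeg}, applied to \(f-\kappa\), show that \(\bx=\kappa\by\).
\end{proof}

\section{An antiferromagnetic model that is not biclique-maximizing}\label{sec:counter}

Sah, Sawhney, Stoner, and Zhao showed that \eqref{eq:biclique} fails for some model whenever \(G\) has a triangle \cite[Proposition~1.10]{SSSZ20}. The obstruction is that a triangle of weak ferromagnetic edges contributes at third order, whereas bipartite graphs contribute only at fourth order. We reproduce this effect inside an antiferromagnetic model by confining vertices of different degrees to different sets of spins.

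\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For \(0<\epsilon<1/2\), consider the negative semidefinite matrix
\[
    Q\defeq\epsilon\begin{pmatrix}0&0&0&0\\0&-2&1&1\\0&1&-2&1\\0&1&1&-2\end{pmatrix}.
\]
For a positive integer \(n\), the spins are the triples \((i,s,k)\) with \(1\le i\le4\), \(s\in\{\pm1\}\), and \(1\le k\le n^{16-i^2}\). Define
\[
    H_n\bigl((i,s,k),(i',s',k')\bigr)\defeq n^{2i+2i'}\bigl(1+Q(i,i')ss'\bigr)>0.
\]
For a real vector \(\bx\), put \(y_i\defeq n^{2i}\sum_{s,k}s\,x_{(i,s,k)}\). Then
\[
    \bx^\top H_n\bx=\Bigl(\sum_{i,s,k}n^{2i}x_{(i,s,k)}\Bigr)^2+\by^\top Q\by .
\]
This is nonpositive on a hyperplane, so \(H_n\) is antiferromagnetic.

Let \(F\) be a graph with all degrees in \(\{1,2,3,4\}\). In \(\hom(F,H_n)\), a vertex of degree \(d\) whose spin has first coordinate \(i\) contributes the factor
\[
    n^{16-i^2}\,n^{2id}=n^{16+d^2}\,n^{-(i-d)^2}
\]
after summation over \(k\). As \(n\to\infty\), the assignments with \(i=d\) at every vertex therefore dominate. With \(c_d\defeq2n^{16+d^2}\) and independent uniform signs \(s_v\), we get
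\[
    \hom(F,H_n)=\bigl(T(F)+o(1)\bigr)\prod_{v\in V(F)}c_{d_v},
    \qquad
    T(F)\defeq\Ex\prod_{uv\in E(F)}\bigl(1+Q(d_u,d_v)s_us_v\bigr).
\]
The factors \(c_d\) cancel in \eqref{eq:biclique}, because \(\prod_{uv\in E(G)}(c_{d_u}^{d_v}c_{d_v}^{d_u})^{1/(d_ud_v)}=\prod_vc_{d_v}\). So if \eqref{eq:biclique} held for every \(H_n\), we would have
\begin{equation}\label{eq:limit}
    T(G)\le\prod_{uv\in E(G)}T(K_{d_u,d_v})^{1/(d_ud_v)}.
\end{equation}

Expanding the product shows that \(T(F)\) is the sum of \(\prod_{uv\in S}Q(d_u,d_v)\) over the edge sets \(S\) in which every vertex has even degree. The triangle of \(G\) has degrees \(2,3,4\), so \(T(G)=1+\epsilon^3\). In a bipartite graph, every such nonempty \(S\) has at least four edges, so the right-hand side of \eqref{eq:limit} is \(1+O(\epsilon^4)\). Thus \eqref{eq:limit} fails for small \(\epsilon\), and \eqref{eq:biclique} fails for \(H_n\) when \(n\) is large.
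\end{proof}

The same computation gives \(T(G\times K_2)=1+\epsilon^6<T(G)^2\). Hence the inequality \(\hom(G,H)^2\le\hom(G\times K_2,H)\), which Lee, Oh, and Seo \cite{LOS25} proved for a family of graphs \(G\), does not extend to all graphs and all antiferromagnetic models.

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} allows arbitrary matrices on the edges, subject only to domination, but it asks that the comparison models be antiferromagnetic. We have not been able to decide whether this is needed.

\begin{problem}
Does Theorem~\ref{thm:main} hold for arbitrary models \(H_v\)?
\end{problem}

The assumption enters the proof of \eqref{eq:main} only through Proposition~\ref{prop:mono}, which is not needed at a vertex whose neighbors all have the same degree as it does. So the answer is yes when \(G\) is complete. In general, it would suffice to prove the following for every model \(A\) and every \(m\ge2\): if \(Z_m(A;\bz)\le1\) for all probability vectors \(\bz\), then the same holds for \(Z_{m+1}\). Applied to the models \(A(\sigma,\tau)/(s_i(\sigma)s_i(\tau))\), this would raise every \(d_i\) in \eqref{eq:dual} to \(D\).

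Stability also bears on the problem of characterizing clique-minimizing models \cite[Problem~6.1]{LS26b}. Let \(H\) be an entrywise-positive antiferromagnetic model of rank at least two, and let \(H'\) be a model with \(e^{-\epsilon}H\le H'\le e^\epsilon H\) entrywise. Replacing \(H\) by \(H'\) changes each side of \eqref{eq:homstab} by a factor of at most \(e^{\epsilon|E(G)|}\). Working on each noncomplete component, we see that \(H'\) is clique-minimizing on graphs of maximum degree at most \(\Delta\) as soon as \(\epsilon\le c(H,\Delta)/\Delta\). If \(H\) is singular, some of these models \(H'\) have two positive eigenvalues. We do not know whether a neighborhood of \(H\) can be chosen independently of \(\Delta\), and we have not tried to optimize the power of \(\Delta+1\) in Theorem~\ref{thm:stability}.

Finally, the construction in Section~\ref{sec:counter} needs a triangle with three different degrees. It leaves open whether \eqref{eq:biclique} holds for all antiferromagnetic models when \(G\) is regular.

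\end{document}
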